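# A fixed-point proof that derivations of the non-commutative disc algebra are inner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Ma and Wei proved that every bounded derivation from the non-commutative disc algebra $\mathfrak A_\Lambda$ into the free semigroup algebra $\mathfrak L_\Lambda$ is inner, for an arbitrary set $\Lambda$ of generators. We give a short, self-contained proof. The symbol of the implementing operator is the circumcentre of one bounded set in $\ell^2$ of the free group. In a separate section we remove the boundedness hypothesis and show that every derivation of $\mathfrak L_\Lambda$ is inner. This answers two of their questions.

## 1. Introduction

Let $\Lambda$ be a non-empty set of any cardinality, and let $P$ be the free monoid on $\Lambda$, with empty word $e$. Let $\mathcal H=\ell^2(P)$, with orthonormal basis $(\xi_v)$, and define isometries by $L_w\xi_v=\xi_{wv}$. The *non-commutative disc algebra* $\mathfrak A=\mathfrak A_\Lambda$ is the norm closure of $\operatorname{span}\{L_w:w\in P\}$. The *left regular free semigroup algebra* $\mathfrak L=\mathfrak L_\Lambda$ is its weak-operator closure.

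A *derivation* is a linear map satisfying $D(AB)=AD(B)+D(A)B$. The *inner* derivation defined by $T\in\mathfrak L$ is $D_T(A)=AT-TA$.

**Theorem A.** *Let $D:\mathfrak A\to\mathfrak L$ be a bounded derivation. Then $D=D_T$ for some $T\in\mathfrak L$ with*
$$\|T\|\le \sup_{w\in P}\|D(L_w)\|\le\|D\|.$$
*In particular, $H^1(\mathfrak A_\Lambda,\mathfrak L_\Lambda)=0$.*

### Previous work

The vanishing of $H^1(\mathfrak A_\Lambda,\mathfrak L_\Lambda)$ is the main theorem of Huang, Ma and Wei [4, Theorem 4.5]. Their proof has three stages.

1. They use a lemma on the word equation $vw^k=w^ku$ and an estimate on Fourier coefficients to show that $L_w^{*(k-1)}D(L_w^k)$ converges for each word $w$.
2. They modify the limit and use a further estimate to obtain an operator $T_w$ that implements $D$ at the single element $L_w$.
3. They reconcile these local solutions by analysing the words $a^nba^n$, treating in turn the first generator, the second, and the remaining ones.

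Huang and Ma [3, Theorem 1.1] extended the theorem to strongly connected directed graphs and obtained the bound $\|T\|\le\|D\|$. They derive this bound after proving innerness, by means of a weak Dixmier approximation theorem that also uses the word lemma of [4].

### What is new

Our main contribution is the proof of Theorem A. We pass from $P$ to the free group, where conjugation by a word is a unitary operator on $\ell^2$. A single fixed point then implements $D$ on all words at once. The fixed point is supported on $P$ because a reduced word cannot begin with both $a^{-1}$ and $b^{-1}$. Convexity shows that it defines a bounded operator and gives the norm estimate at the same time.

The proof needs no word equations, coefficient estimates, local solutions, patching or Dixmier-type theorem. It uses two classical facts, neither of which concerns derivations. Both are proved in Section 2.

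The use of fixed points to implement derivations goes back to Johnson and Ringrose [5]; see also [1] for circumcentres in this context. The new point is that the method applies to these non-self-adjoint algebras, although the convex set involved need not lie in $\mathcal H$.

Section 4, which is not needed for Theorem A, proves the following strengthening.

**Theorem B.** *Every derivation from $\mathfrak A$ or $\mathfrak L$ into $\mathfrak L$ equals $D_T$ for some $T\in\mathfrak L$. No continuity is assumed.*

This contains the automatic continuity theorem and the normal cohomology theorem of [4] (Theorems 3.6 and 5.1 there). It also answers Questions 3.7 and 5.2 of [4] affirmatively: every derivation $\mathfrak A\to\mathfrak L$ is continuous, and every derivation of $\mathfrak L$ is normal. We know of no earlier answer when $|\Lambda|\ge2$. We do not treat general graphs or the independent result of [4] on higher cohomology with scalar coefficients.

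## 2. Notation and two classical facts

Let $G\supset P$ be the free group on $\Lambda$, and regard $\mathcal H$ as a subspace of $\ell^2(G)$. The group acts unitarily on $\ell^2(G)$ from both sides, by $g\,\xi_h\,k=\xi_{ghk}$. Thus $L_wx=wx$ for $x\in\mathcal H$. Every $A\in\mathfrak L$ satisfies
$$A\xi_v=(A\xi_e)\,v\qquad(v\in P),\tag{1}$$
since this identity holds for each $L_w$ and passes to linear combinations and weak-operator limits.

The first fact is the converse. It is the standard description of $\mathfrak L$, with the standard proof by Fejér means (compare [2, Lemma 1.1 and Theorem 1.2]).

**Lemma 1.** *A bounded operator $A$ on $\mathcal H$ that satisfies (1) belongs to $\mathfrak L$.*

*Proof.* Put $x=A\xi_e$. The isometries $L_w$ with $|w|=n$ have orthogonal ranges, so $A_n=\sum_{|w|=n}x(w)L_w$ converges in norm and lies in $\mathfrak A$. For $|z|=1$, define a unitary by $U_z\xi_w=z^{|w|}\xi_w$. By (1),
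$$U_zAU_z^*\xi_v=\sum_{n\ge0}z^nA_n\xi_v .$$
Averaging $U_zAU_z^*$ against the Fejér kernel therefore gives the operators $\sum_{n<N}(1-n/N)A_n\in\mathfrak A$. They have norm at most $\|A\|$ and converge to $A$ on each $\xi_v$, hence strongly. ∎

The second fact is the circumcentre lemma.

**Lemma 2.** *Let $K$ be a non-empty bounded closed convex subset of a Hilbert space $E$. There is a point $t\in K$ fixed by every bijective isometry $\tau:E\to E$ with $\tau(K)\subseteq K$.*

*Proof.* Let $r(x)=\sup_{y\in K}\|x-y\|^2$ and $\rho=\inf_E r$. The parallelogram law gives
$$\rho+\tfrac14\|x-x'\|^2\le\tfrac12\big(r(x)+r(x')\big).$$
Hence minimising sequences are Cauchy, and the continuous function $r$ has a unique minimiser $t$. The nearest-point projection onto $K$ is non-expansive and fixes $K$ pointwise, so it does not increase $r$. Thus $t\in K$. Finally,
$$r(\tau^{-1}t)=\sup_{y\in K}\|t-\tau y\|^2\le r(t),$$
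so $\tau^{-1}t=t$. ∎

## 3. Proof of Theorem A

Let $M=\sup_{w\in P}\|D(L_w)\|$. For $w\in P$, put
$$d(w)=D(L_w)\xi_e\in\mathcal H,\qquad c(w)=w^{-1}d(w)\in\ell^2(G).$$
Let $K$ be the closed convex hull of $\{c(w):w\in P\}$. It is bounded, since $\|c(w)\|\le M$.

**Step 1: a vector $t\in K$ implements $D$.** The Leibniz rule and (1) give $d(wu)=d(w)u+w\,d(u)$. Equivalently,
$$c(wu)=\tau_u\big(c(w)\big),\qquad\text{where }\ \tau_u(x)=u^{-1}xu+c(u).\tag{2}$$
Each $\tau_u$ is a bijective affine isometry of $\ell^2(G)$, and $\tau_u(K)\subseteq K$ by (2). Lemma 2 gives $t\in K$ with $\tau_u(t)=t$ for all $u\in P$. Multiplying this equation on the left by $u$, we get
$$d(u)=ut-tu\qquad(u\in P).\tag{3}$$
If $|\Lambda|=1$, then $G$ is abelian, so $d=0$. By (1) and continuity $D=0$, and we take $T=0$. Assume from now on that $|\Lambda|\ge2$.

**Step 2: $t$ lies in $\mathcal H$.** For $a\in\Lambda$, let $N_a\subset G$ be the set of reduced words that begin with $a^{-1}$. For $w\in P$, the vector $\tau_a(c(w))=c(wa)$ is supported on elements $a^{-1}w^{-1}v$ with $v\in P$. When such a word is reduced, either the initial $a^{-1}$ survives or all the inverse letters cancel. So the word lies in $N_a\cup P$. Taking closed convex hulls,
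$$t=\tau_a(t)\in\tau_a(K)\subseteq\ell^2(N_a\cup P).$$
For two distinct letters $a$ and $b$, the sets $N_a$ and $N_b$ are disjoint. Hence $t\in\ell^2(P)$.

**Step 3: $t$ defines a bounded operator.** For finitely supported $f\in\mathcal H$ and any $x\in\ell^2(G)$, put $x*f=\sum_v f(v)\,xv$. This is linear and continuous in $x$. By (1),
$$c(w)*f=w^{-1}\big(D(L_w)f\big).$$
So the inequality $\|x*f\|\le M\|f\|$ holds for every $x=c(w)$, and therefore for every $x\in K$. Together with Step 2, this shows that $f\mapsto t*f$ extends to an operator $T$ on $\mathcal H$ with $\|T\|\le M$. Since $T\xi_v=tv$, Lemma 1 gives $T\in\mathfrak L$.

Finally, for $u,v\in P$, equations (3) and (1) give
$$(L_uT-TL_u)\xi_v=(ut-tu)v=d(u)v=D(L_u)\xi_v .$$
Thus $D$ and $D_T$ agree on every $L_u$, and by continuity on $\mathfrak A$. ∎

## 4. Proof of Theorem B

Let $\mathfrak B$ be $\mathfrak A$ or $\mathfrak L$, and let $D:\mathfrak B\to\mathfrak L$ be a derivation. By Proposition 3 below, $D$ is bounded. By Theorem A, $D-D_T$ vanishes on $\mathfrak A$ for some $T\in\mathfrak L$. This settles the case $\mathfrak B=\mathfrak A$. If $\mathfrak B=\mathfrak L$, Proposition 4 gives $D-D_T=0$.

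**Proposition 3.** *Every derivation $D:\mathfrak B\to\mathfrak L$ is bounded.*

*Proof.* Suppose first that $\Lambda$ contains distinct letters $a$ and $b$. We use a gliding-hump argument, a standard device in automatic continuity (compare [6]). For $n\ge1$, put
$$V_n=L_{a^nb},\qquad W_n=L_{a^{n+1}},\qquad C_n=\|D(W_n)\|+\sum_{k=1}^n\|D(V_k)\|.$$
Then $V_n^*V_k=\delta_{nk}I$ and $V_n^*W_n=0$.

If $D$ is unbounded, choose $A_n\in\mathfrak B$ with $\|A_n\|\le2^{-n}$ and $\|D(A_n)\|\ge C_n+n$. Let $A=\sum_{k\ge1}V_kA_k\in\mathfrak B$. For each $n$,
$$A=\sum_{k=1}^nV_kA_k+W_nB_n,\qquad B_n=\sum_{k>n}L_{a^{k-n-1}b}A_k\in\mathfrak B,$$
and $\|B_n\|\le1$. The Leibniz rule gives
$$V_n^*D(A)=D(A_n)+V_n^*\Big(\sum_{k=1}^nD(V_k)A_k+D(W_n)B_n\Big).$$
Hence $\|D(A)\|\ge\|D(A_n)\|-C_n\ge n$ for all $n$, a contradiction.

If $|\Lambda|=1$, then $\mathfrak A$ is the disc algebra and $\mathfrak L=H^\infty$. For $f\in\mathfrak B$ and $|\lambda|<1$, write $f=f(\lambda)+(z-\lambda)g$, where $g\in\mathfrak B$ and $g(\lambda)=f'(\lambda)$. Since $D(1)=0$, we get
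$$(Df)(\lambda)=(Dz)(\lambda)\,f'(\lambda).$$
So each functional $f\mapsto(Df)(\lambda)$ is continuous, and $D$ is bounded by the closed graph theorem. ∎

**Proposition 4.** *A bounded derivation $D:\mathfrak L\to\mathfrak L$ that vanishes on $\mathfrak A$ is zero.*

*Proof.* Write $\widehat A=A\xi_e$. Fix a finite set $F\subseteq\Lambda$, and let $P_F$ be the set of words in the letters of $F$, including $e$. For $A\in\mathfrak L$, define a formal power series in non-commuting variables by
$$\pi(A)=\sum_{w\in P_F}\widehat A(w)\,w .$$
By (1), $\widehat{AB}(w)=\sum_{uv=w}\widehat A(u)\widehat B(v)$, so $\pi$ is a homomorphism. Each coefficient of $\pi(A)$ has modulus at most $\|A\|$.

We first show that $\pi(B)=0$ implies $\pi(DB)=0$, by the argument of Kleinecke [7] and Sinclair [8]. In the Leibniz expansion of $D^k(B^k)$, every term other than $k!\,(DB)^k$ contains an undifferentiated factor $B$. Hence
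$$\pi\big(D^k(B^k)\big)=k!\,\pi(DB)^k .$$
Suppose $\pi(DB)\ne0$. Let $w$ be a shortest word occurring in it, with coefficient $\lambda\neq0$. The coefficient of $w^k$ in $\pi(DB)^k$ is then $\lambda^k$. So $k!\,|\lambda|^k\le\|D\|^k\|B\|^k$ for all $k$, which is impossible.

Now let $A\in\mathfrak L$, and for $a\in F$ put $A_a=L_a^*(A-\widehat A(e)I)$. The map $A\mapsto A_a$ is linear and weak-operator continuous, and it sends each $L_w$ to $0$ or to some $L_v$. Hence $A_a\in\mathfrak L$. Since $\widehat{A_a}(w)=\widehat A(aw)$,
$$A-\widehat A(e)I-\sum_{a\in F}L_aA_a\in\ker\pi .$$
We have shown that $D$ preserves $\ker\pi$, and $D$ vanishes on $I$ and on each $L_a$. Therefore
$$\pi(DA)=\sum_{a\in F}a\,\pi(DA_a)\qquad(A\in\mathfrak L).$$
By induction on $n$, none of the series $\pi(DA)$, $A\in\mathfrak L$, contains a word of length less than $n$. Thus $\pi\circ D=0$. Every word lies in some $P_F$, so $\widehat{DA}=0$ for all $A\in\mathfrak L$. By (1), $D=0$. ∎
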